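\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
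\newcommand{\del}{\partial}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Short Hofer geodesics are not homotopically unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Hofer's geometry has injectivity radius zero when this radius is measured using spaces of paths. On every closed symplectic manifold there are Hamiltonian diffeomorphisms, arbitrarily close to the identity, whose length-minimizing paths fall into arbitrarily many homotopy classes, or span a free abelian group of arbitrary rank in a prescribed homotopy group. These classes survive when lengths are allowed to grow by a definite factor, and for the positive Hofer length the factor can be arbitrarily large. In particular, Savelyev's theorem that short Hamiltonian loops on a surface form a contractible space does not extend to paths.
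\end{abstract}

\tableofcontents

\section{Introduction}

Hofer's metric \cite{hofer,lm-energy} makes the group $\Ham(M)$ of a closed symplectic manifold into an infinite-dimensional Finsler manifold. Near the identity in the $C^1$ sense, this geometry is flat \cite{bp,lm-stability}. Near the identity in its own sense it is much less understood, as a diffeomorphism of small Hofer norm can have very complicated dynamics.

A first question is about small balls. There is no exponential map, so one must decide what an injectivity radius should mean. Lalonde and Savelyev \cite{ls} conjectured that it is positive, in the sense that small Hofer balls are contractible, or at least null-homotopic in $\Ham(M)$.

A second question is about short paths. On a compact Riemannian manifold, the almost minimizing paths between two nearby points form a contractible space. Savelyev \cite{sav-inj} established a Hofer-geometric version of this when the two points coincide and $M$ is a surface: the loops of positive Hofer length less than $c$ form a contractible space, for every $c$ in positive genus and for $c$ up to half the area on the sphere. He notes that his arguments do not immediately generalize to paths with distinct endpoints. To our knowledge that case has remained open, and we phrase it as follows.

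\begin{question}\label{question}
If $\phi\in\Ham(M)$ is sufficiently Hofer-close to the identity, do the almost length-minimizing paths from the identity to $\phi$ form a contractible space? Do they at least form a connected space?
\end{question}

We prove that the answer is no for every $M$, and that the failure occurs in every degree. Write $\|\phi\|$ for the Hofer norm, and $\cP_{\le c}(\phi)$ for the space of paths from the identity to $\phi$ of Hofer length at most $c$.

\begin{theorem}\label{thm.main}
For all $n\ge1$ and $k\ge0$ there is a constant $\lambda=\lambda(n,k)>1$ with the following property. Let $M$ be a closed connected symplectic manifold of dimension $2n$, let $U\subset M$ be open and non-empty, and fix $N\ge1$ and $\eta>0$. Then there exist $\phi\in\Ham(M)$ supported in $U$, with $0<\|\phi\|<\eta$, and a smooth family of length-minimizing paths
\[
\sigma:(S^k)^N\to \cP_{\le\|\phi\|}(\phi)
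\]
such that the composite map $(S^k)^N\to\cP_{\le\lambda\|\phi\|}(\phi)$ is injective on $\pi_k$.
\end{theorem}

For $k=0$, this gives $2^N$ minimizing paths, no two of which can be joined without increasing the length by a factor greater than $\lambda$. For $k\ge1$, it gives a copy of $\ZZ^N$ in $\pi_k\cP_{\le c}(\phi)$ for every $c$ between $\|\phi\|$ and $\lambda\|\phi\|$. The paths minimize length among all paths to $\phi$, and not only within their homotopy class. The constant $\lambda$ is independent of $M$, $N$ and $\eta$.

The functional used in \cite{sav-inj} is the positive Hofer length $L^+$. We write $\cP^+_{\le c}(\phi)$ and $\cP^+_{<c}(\phi)$ for its sublevel sets. Here no constant factor suffices.

\begin{theorem}\label{thm.positive}
Let $M,U,k,N,\eta$ be as above, and fix $C>1$. There exist $\phi\in\Ham(M)$ supported in $U$ with $\|\phi\|<\eta$, a number $0<c<\eta$, and a smooth family $\sigma:(S^k)^N\to\cP^+_{\le c}(\phi)$ such that the composite map $(S^k)^N\to\cP^+_{\le Cc}(\phi)$ is injective on $\pi_k$.
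\end{theorem}

The phenomenon in Theorem~\ref{thm.main} is not confined to special diffeomorphisms. It persists on a Hofer ball whose radius is proportional to $\|\phi\|$.

\begin{corollary}\label{cor.open}
Let $\phi$ and $\lambda$ be as in Theorem~\ref{thm.main}, and put $\delta=(\lambda-1)\|\phi\|/4$. For every $\psi$ at Hofer distance less than $\delta$ from $\phi$, there is a map $(S^k)^N\to\cP_{\le\|\psi\|+2\delta}(\psi)$ that is injective on $\pi_k$.
\end{corollary}

All our paths are generated by non-positive Hamiltonians. We therefore also find that monotone isotopies with given endpoints are not homotopically unique.

\begin{corollary}\label{cor.monotone}
For all $n,k,N$ there is a compactly supported Hamiltonian diffeomorphism $\phi$ of $\CC^n$ and a map from $(S^k)^N$ to the space of compactly supported Hamiltonians $H\le0$ with time-one map $\phi$, which is injective on $\pi_k$.
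\end{corollary}

\begin{remark}
Let us place these results in context. Ustilovsky \cite{ust} and Lalonde--McDuff \cite{lm-stability} related the variations of Hofer length to the linearized flow at a fixed extremum. The closest earlier result is Savelyev's Morse theory for $L^+$ \cite{sav-morse}. Under suitable hypotheses he shows that the unstable disk of a geodesic is non-trivial in a \emph{relative} homotopy group of the path space, by counting holomorphic sections of zero energy. Our Proposition~\ref{prop.count} is a version of that argument for closed families. What is new is the construction of closed families of arbitrary dimension to which it applies, their placement at the absolute minimum of length, and the uniform bound on how long they survive.
\end{remark}

\begin{remark}\label{remark.optimal}
On surfaces, our classes must die once $L^+$ increases by an amount comparable to $\|\phi\|$. Indeed, let $f^0$ be a path to $\phi$ of Hofer length $\ell$, and on the sphere assume that $c+\ell$ is at most half the area. For $f\in\cP^+_{<c}(\phi)$, the loop $(f^0_t)^{-1}f_t$ has positive length less than $c+\ell-L^+(f^0)$. Contract such loops using \cite{sav-inj}, and multiply by $f^0$ again. This shows that $\cP^+_{<c}(\phi)\to\cP^+_{<c+\ell}(\phi)$ is null-homotopic.
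\end{remark}

\subsection{Future directions}

\begin{remark}[Metric balls]
We do not decide whether small Hofer balls are contractible. Our results only rule out one approach to that problem. The space of Hamiltonians of length less than $c$ is convex, and it maps onto the ball of radius $c$. Theorem~\ref{thm.main} shows that the fibers of this map need not be connected, however small $c$ is.
\end{remark}

\begin{remark}[The constant]
We have not tried to optimize $\lambda(n,k)$, and we do not know whether it can be chosen independently of $k$.
\end{remark}

\subsection{Outline of proofs}

Let $g_t$ be a compactly supported flow on $\CC^n$ that turns a large ball once clockwise about the origin. Then $g_1$ is the identity on that ball. Conjugating by a map supported in the ball therefore moves the center of rotation without changing $g_1$. Multiplying $m$ such conjugates gives a family of paths with a common endpoint, parametrized by $m$ centers.

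We multiply by one more flow, generated by a small function that penalizes most positions of the centers. What remains is a $k$-sphere of paths, all generated by non-positive Hamiltonians. The perturbed endpoint has a non-degenerate fixed point $x$, and the Hamiltonians vanish at $x$ for exactly one parameter.

To see that this sphere is essential, we count Floer planes asymptotic to $x$. On the sphere there is exactly one, and it has zero energy. Along a null-homotopy through slightly longer paths, all planes would have small energy. Their moduli space would then be a compact one-manifold with one boundary point, which is impossible.

Three further devices complete the proof.
\begin{itemize}
\item Passing from $M$ to $M\times M$ turns Hofer length into positive Hofer length.
\item We only use almost complex structures that are symplectomorphic to a fixed one. This excludes bubbling on an arbitrary closed $M$, so no virtual techniques are needed.
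\item A disjointly supported flow displaces a ball of the right capacity. This forces our paths to be absolutely minimizing.
\end{itemize}

\subsection{Conventions}

\begin{convention}[Signs]
Hamiltonian vector fields are defined by $\omega(X_F,\cdot)=-dF$. On $\CC^n$ with its standard form $\omega_0$, the flow of $-\pi|w|^2$ is multiplication by $e^{-2\pi it}$. If $F$ and $G$ generate $f_t$ and $g_t$, then $F_t+G_t\circ f_t^{-1}$ generates $f_tg_t$. A ball of radius $r$ has capacity $\pi r^2$.
\end{convention}

\begin{convention}[Time]\label{conv.time}
Fix a smooth non-decreasing surjection $\tau:[0,1]\to[0,1]$ that is constant near both endpoints. Whenever a Hamiltonian $F_t$ is inserted into Floer's equation, it is first replaced by the periodic Hamiltonian $\tau'(t)F_{\tau(t)}$. This changes neither lengths nor endpoints, and we suppress it from the notation.
\end{convention}

\section{Geometric background}

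\subsection{Paths and lengths}

Let $(X,\omega)$ be a closed connected symplectic manifold, and let $\Phi\in\Ham(X)$.

\begin{notation}
We let $\cP(\Phi)$ denote the space of smooth paths in $\Ham(X)$ from $\id$ to $\Phi$, with the $C^\infty$ topology. We identify a path $f_t$ with its generating Hamiltonian $F_t$ of mean zero. Put
\[
L^+(F)=\int_0^1\max F_t\,dt,\qquad L(F)=\int_0^1(\max F_t-\min F_t)\,dt,\qquad \|\Phi\|=\inf_{\cP(\Phi)}L .
\]
Both lengths are continuous, and subadditive under pointwise products of paths. The length $L$ is unchanged by pointwise inversion.
\end{notation}

\begin{construction}[Doubling]\label{constr.double}
Equip $M\times M$ with the form $\omega\oplus(-\omega)$. If $H$ generates $f_t$ on $M$, then
\[
\widehat H_t(w,w')=H_t(w)-H_t(w')
\]
has mean zero and generates $f_t\times f_t$. This defines a continuous map $\cP(\phi)\to\cP(\phi\times\phi)$ satisfying $L^+(\widehat H)=L(H)$.
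\end{construction}

\subsection{Planes}

Fix a non-degenerate fixed point $z$ of $\Phi$, and a smooth non-decreasing function $\chi:\RR\to[0,1]$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$.

\begin{definition}
Let $F\in\cP(\Phi)$. Let $J_{s,t}$, for $(s,t)\in\RR\times S^1$, be compatible almost complex structures that are constant for $s\le0$ and independent of $s$ for $s\ge1$. A \emph{plane} is a solution $u:\RR\times S^1\to X$ of
\begin{equation}\label{eq.floer}
\del_su+J_{s,t}(u)\big(\del_tu-\chi(s)X_{F_t}(u)\big)=0
\end{equation}
that has finite energy $E(u)=\iint|\del_su|^2$ and converges to the orbit $f_t(z)$ as $s\to+\infty$.
\end{definition}

The singularity at $s=-\infty$ is removable, so $u$ is a disk bounding the orbit. These are the planes of Piunikhin--Salamon--Schwarz \cite{pss}. The \emph{action} of any such disk is
\[
\cA(F,u)=\int_0^1F_t(f_t(z))\,dt-\int u^*\omega .
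\]
Integration by parts gives, for a plane,
\begin{equation}\label{eq.energy}
E(u)=\iint\chi'(s)F_t(u)\,ds\,dt-\cA(F,u)\ \le\ L^+(F)-\cA(F,u).
\end{equation}

\section{Imported results}

We use two facts from Hofer geometry, together with the standard analysis of Floer's equation.

\subsection{Displacement and action}

\begin{recollection}\label{rec.hofer}
Let $X$ be closed and connected.
\begin{enumerate}
\item\label{item.usher} If $\Phi$ displaces a symplectically embedded closed ball of capacity $c$ from itself, then $\|\Phi\|\ge c$ \cite{usher}.
\item\label{item.action} The action $\cA(F,u)$ is unchanged when $F$ varies smoothly in $\cP(\Phi)$ and the disk $u$ bounding the orbit of $z$ varies smoothly with it \cite{oh,schwarz}.
\end{enumerate}
\end{recollection}

\subsection{Floer's equation}

\begin{recollection}\label{rec.floer}
See \cite{ms,salamon,pss} for the following, and \cite{fh} for orientations.
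\begin{enumerate}
\item\label{item.compact} Consider a sequence of solutions of energy at most $E$, for data varying in a compact family. Either a subsequence converges in $C^\infty_{loc}$ on the plane, or there is a non-constant sphere of area at most $E$ that is holomorphic for one of the almost complex structures in the family.

\item\label{item.mean} Let $v$ solve $\del_sv+J(\del_tv-X_F)=0$ on $[1,\infty)\times S^1$. By the mean value inequality, $\sup_{s\ge2}|\del_sv|\to0$ as $E(v)\to0$. The rate depends only on bounds for the geometry of $(X,\omega,J)$ and for $X_F$. If $v$ has bounded energy and stays sufficiently close to a non-degenerate orbit, then it converges to that orbit exponentially, with uniform constants.

\item\label{item.transverse} The linearization $D_u$ of \eqref{eq.floer} is Fredholm. Suppose the data are parametrized by a compact manifold, and the solutions over its boundary are regular. Then the parametrized moduli space is regular after a generic, arbitrarily small Hamiltonian perturbation, supported in $0<s<1$ and vanishing over the boundary. The perturbation alters the bound \eqref{eq.energy} by an arbitrarily small amount.

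\item\label{item.orient} A single choice coherently orients the determinant lines of all Cauchy--Riemann operators on the plane having a given non-degenerate asymptotic operator.

\item\label{item.index} Suppose $u\equiv z$ is constant. Suppose that the linearized flow on $T_zX=\CC^d$ is $e^{-2\pi imt}$ times the flow of a small non-degenerate quadratic form of Morse index $j$. Then
\[
\ind D_u=2d-j-2dm .
\]
The index is additive under direct sums. In particular, a non-degenerate maximum with small Hessian has index $0$.
\end{enumerate}
\end{recollection}

\section{Counting planes of small energy}

Throughout this section we fix $X$, $\Phi$, $z$ as above, and a compatible almost complex structure $J$.

\subsection{Thresholds}

\begin{definition}
Let $F^0\in\cP(\Phi)$ generate $f^0_t$. A number $\hbar>0$ is a \emph{threshold} for $(J,F^0,z)$ if the following two conditions hold.
\begin{enumerate}
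\item[(T1)] Every non-constant $J$-holomorphic sphere has area greater than $2\hbar$.
\item[(T2)] The solutions $v:[1,\infty)\times S^1\to X$ of $\del_sv+J(\del_tv-X_{F^0})=0$ that have energy at most $2\hbar$ and converge to $f^0_t(z)$ do so exponentially, with uniform constants.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma.threshold}
A threshold exists. It can be chosen to depend only on
\begin{enumerate}
\item[(i)] a lower bound for the injectivity radius of $\omega(\cdot,J\cdot)$, and upper bounds for the curvature, for $J$, for $X_{F^0}$, and for finitely many of their derivatives; and
\item[(ii)] the restriction of $(J,F^0)$ to a neighborhood of the orbit of $z$.
\end{enumerate}
The choice can be made uniformly when the restrictions in (ii) vary in a compact family.
\end{lemma}

\begin{proof}
For (T1), use the monotonicity inequality for holomorphic curves.

For (T2), choose $r>0$ so that the exponential decay in Recollection~\ref{rec.floer}\eqref{item.mean} applies to solutions staying within distance $r$ of the orbit. Then choose a closed ball $B$ about $z$ that contains no other fixed point of $\Phi$, and is so small that $f^0_t(B)$ stays within $r/2$ of $f^0_t(z)$. Let $d>0$ be the minimum of $\dist(w,\Phi(w))$ over $\del B$.

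For $s\ge2$, the quantity $|\del_tv-X_{F^0}|=|\del_sv|$ is uniformly small if the energy is small. By Gr\"onwall's inequality, we may therefore choose $\hbar$ so that
\[
\dist\big(v(s,t),f^0_t(v(s,0))\big)<\min(d,r/2)\qquad (s\ge2,\ 0\le t\le1).
\]
Taking $t=1$ shows that $v(s,0)\notin\del B$. Since $v(s,0)\to z$, we get $v(s,0)\in B$ for all $s\ge2$. So $v$ stays within $r$ of the orbit, and (T2) follows. Each choice depended only on (i) and (ii).
\end{proof}

\begin{warning}
We make no assumption on the other fixed points of $\Phi$. In our application most of them are degenerate.
\end{warning}

\subsection{Peaks}

\begin{definition}\label{defn.peak}
A smooth family $p\mapsto F^p\in\cP(\Phi)$, parametrized by $S^k$, \emph{has height at most $h$} if $F^p_t\le h$ everywhere, for all $p$ and $t$. We then call $p$ a \emph{peak} if $F^p_t(z)=h$ for all $t$.

At a peak, $z$ is a constant orbit. Let $Q_t$ denote the quadratic part of $(p',w)\mapsto F^{p'}_t(w)$ at $(p,z)$; this is a quadratic form on $T_pS^k\oplus T_zX$. The peak is \emph{non-degenerate} if every $Q_t$ is negative definite, and $\ind D_u=-k$ for the constant map $u\equiv z$.
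\end{definition}

Non-degenerate peaks are isolated.

\begin{proposition}\label{prop.count}
Let $F:S^k\to\cP(\Phi)$ have height at most $h$, with all peaks non-degenerate. Let $\hbar$ be a threshold for $(J,F^{p_*},z)$, for some $p_*\in S^k$. Suppose $F$ is null-homotopic in $\cP^+_{<h+\hbar}(\Phi)$. Then there are signs $\epsilon(p)=\pm1$, indexed by the peaks, such that
\[
\sum_p\epsilon(p)=0 .
\]
If $k\ge1$ and an isomorphism $T_pS^k\to T_{p'}S^k$ identifies the forms $Q_t$ at two peaks, then $\epsilon(p)=\epsilon(p')$ exactly when this isomorphism preserves orientation.
\end{proposition}

\begin{proof}
The sublevel set is open, so we may extend $F$ to a smooth family over the disk $D=D^{k+1}$ with $L^+(F^p)<h+\hbar$. Write $F^0=F^{p_*}$.

\emph{Almost complex structures.} For $p\in D$, consider the loop $\gamma^p_t=f^p_t(f^0_t)^{-1}$. It is constant for $p=p_*$. Put $r_s(p)=(1-\chi(s))p_*+\chi(s)p$, and
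\[
J^p_{s,t}=\big(\gamma_t^{r_s(p)}\big)_*J .
\]
Each of these structures is symplectomorphic to $J$, so (T1) holds for all of them. (This way of controlling bubbles goes back to Chekanov \cite{chekanov}.) Moreover, if $u$ is a plane for $(F^p,J^p)$, then on $s\ge1$ the map $(\gamma^p_t)^{-1}u$ solves the equation in (T2), with the same energy.

Let $\cM$ be the space of pairs $(p,u)$, where $p\in D$ and $u$ is a plane for $(F^p,J^p)$ with
\[
\cA(F^p,u)=h,\qquad \ind D_u=-k .
\]
Both conditions are open and closed, the first by Recollection~\ref{rec.hofer}\eqref{item.action}. By \eqref{eq.energy}, every such $u$ has energy less than $\hbar$.

\emph{Solutions over the boundary.} Let $p\in S^k$ and $(p,u)\in\cM$. Then \eqref{eq.energy} gives $E(u)=0$, so $u$ is independent of $s$. For $s\le0$ the equation then says that $u$ is also independent of $t$. Hence $u\equiv z$. As $\cA=h$ and $F^p_t\le h$, the point $p$ is a peak. Conversely, each peak gives such a solution.

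\emph{These solutions are regular over $S^k$.} At a peak, the linearization in the variables $(p,u)$ has index $k-k=0$. So it suffices to show that it is injective. Let $(\pi,\xi)$ lie in its kernel, with $\pi\in T_pS^k$. The variation of $J^p$ does not enter, because $\del_tu-\chi X_F$ vanishes at our solution. Thus $\xi$ is a plane in the vector space $T_zX$, for the Hamiltonian $Q_t(\pi,\cdot)$ and the structures $J^p_{s,t}(z)$. It is asymptotic to the derivative $\zeta$ of the orbit $f^p_t(z)$ in the direction $\pi$.

The action of $\zeta$ for $Q_t(\pi,\cdot)$ is the second-order Taylor coefficient of $\cA$ in the direction $\pi$. It vanishes, since $\cA$ is constant. Now the identity in \eqref{eq.energy} gives
\[
0\le E(\xi)=\iint\chi'(s)\,Q_t(\pi,\xi)\,ds\,dt\le0 .
\]
As $E(\xi)=0$, the map $\xi$ is constant, as before. As $Q_t$ is negative definite, we conclude $\pi=0$ and $\xi=0$.

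\emph{The cobordism.} Perturb the equation over the interior of $D$ as in Recollection~\ref{rec.floer}\eqref{item.transverse}, keeping all energies below $2\hbar$. Condition (T1) excludes bubbling, and (T2) gives uniform convergence at $s=+\infty$. So $\cM$ becomes a compact one-manifold whose boundary is the set of peaks.

The loops $\gamma^p$ identify all asymptotic operators with the one for $(J,F^0,z)$. By Recollection~\ref{rec.floer}\eqref{item.orient}, $\cM$ is oriented. Let $\epsilon(p)$ be the boundary signs; their sum is zero.

Finally, $\epsilon(p)$ is determined by the orientation of $T_pS^k$, the forms $Q_t$, and the structures $J^p_{s,t}(z)$. For $s\ge1$ these structures are themselves determined by $Q_t$. For $s<1$ they range over a contractible space, on which the linearization remains bijective by the argument above. So the sign does not depend on them, which proves the last assertion.
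\end{proof}

\section{The families of paths}

\subsection{Rotations with moving centers}

In this subsection we work in $\CC^n$, and fix $k\ge0$.

\begin{notation}
Write $k=j+2n(m-1)$, with $0\le j\le 2n-1$ and $m\ge1$. Split $\CC^n=\RR^{j+1}\times\RR^{2n-j-1}$ orthogonally, with coordinates $w=(w',w'')$. Let $S^j$ be the unit sphere of the first factor, and fix $x\in S^j$. Let $\mathbb B$ be the closed ball of radius $10$ about the origin.
\end{notation}

\begin{choice}[Rotations]
Choose a compactly supported function $G\le0$ that equals $-\pi|w|^2$ near $\mathbb B$. Its flow $g_t$ preserves $\mathbb B$, and $g_1$ is the identity on $\mathbb B$.

For $|c|\le2$, choose a Hamiltonian diffeomorphism $\psi_c$, depending smoothly on $c$, that is supported in the interior of $\mathbb B$ and equals translation by $c$ near the origin. (Cut off a linear Hamiltonian.) Put
\[
g^c_t=\psi_c\,g_t\,\psi_c^{-1}.
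\]
This flow is generated by $G\circ\psi_c^{-1}$. Since $\psi_c$ commutes with $g_1$, we have $g^c_1=g_1$ for every $c$.
\end{choice}

\begin{choice}[The penalty]
Choose $\rho:\CC^n\to[0,1]$, supported in the interior of $\mathbb B$ and equal to $1$ on $\{|w|\le2\}$. For a small $\kappa>0$, put
\[
B(w)=(|w'|^2-1)^2+2|w''|^2,\qquad \beta(w)=\kappa\,\rho(w)\big(B(w)-|w-x|^2\big).
\]
Let $b_t$ be the flow of $\beta$. The point $x$ is a critical point of $\beta$, with value $0$. The Hessian there has eigenvalue $-2\kappa$ along $S^j$, eigenvalue $6\kappa$ in the radial direction, and eigenvalue $2\kappa$ in the $w''$ directions. So $x$ is non-degenerate, of Morse index $j$.
\end{choice}

\begin{construction}\label{constr.model}
Regard $S^k$ as the unit sphere in $\RR^{j+1}\times(\CC^n)^{m-1}$, with points $p=(a,e)$, where $e=(e_2,\dots,e_m)$. Put $p_0=(x,0)$. To $p$ we associate the centers $c_1=a$ and $c_i=a+e_i$ for $i\ge2$, and the path
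\[
f^p_t=g_t^{c_1}\cdots g_t^{c_m}\,b_t .
\]
Its endpoint $g_1^mb_1$ does not depend on $p$. Its compactly supported Hamiltonian is
\begin{equation}\label{eq.model}
H^p_t(w)=\sum_{i=1}^mG(\psi_{c_i}^{-1}w_i)+\beta(w_{m+1}),\qquad w_1=w,\quad w_{i+1}=(g_t^{c_i})^{-1}w_i .
\end{equation}
\end{construction}

\begin{lemma}\label{lemma.model}
If $\kappa$ is small enough, the following hold.
\begin{enumerate}
\item $H^p_t\le0$ everywhere, and $H^p_t(x)=0$ if and only if $p=p_0$.
\item For every $t$, the function $(p,w)\mapsto H^p_t(w)$ has negative definite Hessian at $(p_0,x)$.
\item The point $x$ is a non-degenerate fixed point of $g_1^mb_1$. For $p=p_0$, the constant plane at $x$ has index $-k$.
\item The integral $\int H^p_t\,\omega_0^n$ is independent of $p$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the maps involved preserve $\mathbb B$. Outside $\mathbb B$, each summand in \eqref{eq.model} is non-positive. So let $w\in\mathbb B$, and put $q=w_{m+1}$. The function $G\circ\psi_{c_i}^{-1}$ is invariant under its own flow, so
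\[
d_i:=-G(\psi_{c_i}^{-1}w_i)=\pi|\psi_{c_i}^{-1}w_i|^2=\pi|\psi_{c_i}^{-1}w_{i+1}|^2 .
\]
The maps $\psi_c$ are uniformly Lipschitz and send $0$ to $c$. Hence $|w_i-c_i|$ and $|w_{i+1}-c_i|$ are both at most a constant times $\sqrt{d_i}$. Applying the triangle inequality along the chain $c_1,w_2,c_2,\dots,c_m,q$, we find
\[
|q-a|^2+|e|^2\le C_1\sum_i d_i .
\]
On the other hand, $1-|a|\le1-|a|^2=|e|^2\le|e|$, so that $\dist(q,S^j)\le|q-a|+|e|$. On $\mathbb B$, the function $B$ is at most a constant times $\dist(\cdot,S^j)^2$. Therefore
\[
B(q)\le C_2\big(|q-a|^2+|e|^2\big).
\]
The constants $C_1$ and $C_2$ do not depend on $\kappa$. If $\kappa\le1/(2C_1C_2)$, we obtain
\begin{equation}\label{eq.gap}
-H^p_t(w)\ \ge\ \frac1{2C_1}\big(|q-a|^2+|e|^2\big)+\kappa\,\rho(q)\,|q-x|^2 .
\end{equation}

The right side vanishes only if $e=0$ and $q=a$. In that case $\rho(q)=1$, so also $a=x$, that is, $p=p_0$. Conversely, for $p=p_0$ every factor of $f^p_t$ fixes $x$, and every term of \eqref{eq.model} vanishes there. This proves (1).

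Near $(p_0,x)$, the right side of \eqref{eq.gap} is at least a positive multiple of $|q-x|^2+|p-p_0|^2$. For each $t$, the map $(p,w)\mapsto(p,q)$ is a diffeomorphism fixing $(p_0,x)$. This proves (2).

Near $x$, the endpoint agrees with $b_1$, so $x$ is a non-degenerate fixed point when $\kappa$ is small. For $p=p_0$, the linearized flow at $x$ is $e^{-2\pi imt}$ times that of $\beta$. By Recollection~\ref{rec.floer}\eqref{item.index}, the index is $2n-j-2nm=-k$. This proves (3).

Finally, the integral in (4) equals $\int(mG+\beta)\,\omega_0^n$, since symplectomorphisms preserve volume.
\end{proof}

We fix such a $\kappa$ from now on, and choose $\ell>0$ so that $-\ell\le H^p_t\le0$ for all $p$ and $t$.

\subsection{Making the paths minimal}

\begin{choice}\label{choice.K}
We choose two disjointly supported, compactly supported functions $K_1,K_2:\CC^n\to[-\ell,0]$.

For $K_1$, take a smooth non-decreasing function $\theta:\RR\to[-\ell,0]$ with $\theta(0)=-\ell$, $\theta(1)=0$, and $\theta'>0$ on $(0,1)$. Use real coordinates $(x_1,y_1)$ on the first factor of $\CC^n$. The flow of $\theta(y_1)$ subtracts $t\,\theta'(y_1)$ from $x_1$. At time one it therefore displaces
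\[
V=\{0<y_1<1,\ 0<x_1<\theta'(y_1)\}\times B^{2n-2}(\ell),
\]
where the last factor is the ball of capacity $\ell$. Let $K_1$ be $\theta(y_1)$ times a cutoff function equal to $1$ near the region swept out by $\overline V$. The planar factor of $V$ is an open disk of area $\ell$, so $V$ contains symplectic balls of every capacity less than $\ell$.

For $K_2$, take any function that attains the value $-\ell$ at a non-degenerate minimum $y$ with small Hessian.
\end{choice}

\begin{construction}\label{constr.sigma}
Choose $v_1,\dots,v_N\in\CC^n$ far from the origin and from each other. For $\mathbf p=(p_1,\dots,p_N)\in(S^k)^N$, consider the sum of disjointly supported Hamiltonians
\[
K_1+K_2+\sum_{i=1}^NH^{p_i}_t(\,\cdot-v_i).
\]
It takes values in $[-\ell,0]$, attains both bounds, and has time-one map independent of $\mathbf p$.

Fix a Darboux chart contained in $U$. For small $\varepsilon>0$, transport this Hamiltonian into the chart by $w\mapsto\sqrt\varepsilon\,w$, multiply it by $\varepsilon$, and extend it by zero. Call the result $H^{\mathbf p}$. Its flow is the transport of the original flow. We let $\sigma(\mathbf p)$ denote the resulting path in $\Ham(M)$, and $\phi$ its endpoint. We write $x_i$ and $y$ for the images in $M$ of $x+v_i$ and $y$.
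\end{construction}

\begin{lemma}\label{lemma.minimal}
We have $\|\phi\|=\varepsilon\ell$, and every path $\sigma(\mathbf p)$ has this length.
\end{lemma}

\begin{proof}
The length is $\varepsilon\ell$ by construction. By Choice~\ref{choice.K}, $\phi$ displaces balls of every capacity less than $\varepsilon\ell$. Now apply Recollection~\ref{rec.hofer}\eqref{item.usher}.
\end{proof}

Fix a compatible almost complex structure $J$ on $M$ that is standard on the chart. On $M\times M$ we use $J\oplus(-J)$.

\begin{lemma}\label{lemma.uniform}
There is a constant $\hbar_0>0$, depending only on $n$ and $k$, with the following property. For all sufficiently small $\varepsilon$, and all $\mathbf p$ and $i$, the number $\varepsilon\hbar_0$ is a threshold both for $(J,\sigma(\mathbf p),x_i)$ on $M$, and for $(J\oplus(-J),\widehat H^{\mathbf p},(x_i,y))$ on $M\times M$.
\end{lemma}

\begin{proof}
Divide the symplectic form and the Hamiltonians by $\varepsilon$. This leaves Floer's equation unchanged and divides all energies by $\varepsilon$. As $\varepsilon\to0$, the injectivity radius of the rescaled metric tends to infinity, while its curvature and the derivatives of $J$ tend to zero.

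The rescaled Hamiltonian is a sum of disjointly supported Euclidean translates of $K_1$, $K_2$ and the $H^p$. Its derivatives are thus bounded independently of $M$, $N$ and $\varepsilon$. Near the relevant orbit, the data belong to a fixed compact family parametrized by $p_i\in S^k$. The claim follows from Lemma~\ref{lemma.threshold}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $\lambda=1+\hbar_0/(2\ell)$. Take $\phi$ and $\sigma$ from Construction~\ref{constr.sigma}, with $\varepsilon\ell<\eta$ and with $\varepsilon$ small enough for Lemma~\ref{lemma.uniform}. By Lemma~\ref{lemma.minimal}, it remains to prove injectivity on $\pi_k$.

First let $k\ge1$, and let $g:S^k\to(S^k)^N$ represent a non-zero class. Some component $g_i$ has non-zero degree. We may assume that $g$ is smooth and that $p_0$ is a regular value of $g_i$. On $X=M\times M$, consider the family
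\[
F^p=\widehat H^{g(p)},\qquad p\in S^k,
\]
and the fixed point $z=(x_i,y)$, which is non-degenerate. This family has height at most $h=\varepsilon\ell$.

By Lemma~\ref{lemma.model}(1), the peaks are exactly the points of $g_i^{-1}(p_0)$. At a peak, $Q_t$ is the direct sum of two forms. One is the pullback along $dg_i$ of the form in Lemma~\ref{lemma.model}(2), and the other is the quadratic part of $-K_2$ at $y$. Both are negative definite. They contribute $-k$ and $0$ to the index. So every peak is non-degenerate.

Suppose $\sigma\circ g$ were null-homotopic in $\cP_{\le\lambda\|\phi\|}(\phi)$. We have $\lambda\|\phi\|<h+\varepsilon\hbar_0$. By Construction~\ref{constr.double}, $F$ would then be null-homotopic in $\cP^+_{<h+\varepsilon\hbar_0}(\phi\times\phi)$, and Proposition~\ref{prop.count} would apply. The differentials of $g_i$ identify the forms $Q_t$ at the various peaks. Hence, up to one overall sign, the $\epsilon(p)$ are the local degrees of $g_i$. Their sum is $\pm\deg g_i\ne0$, a contradiction.

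Now let $k=0$. Two distinct points of $(S^0)^N$ differ in some coordinate $i$. Together they form a family over $S^0$ with exactly one peak for $z=(x_i,y)$. A single sign cannot sum to zero, so Proposition~\ref{prop.count} shows that the two paths lie in different components.
\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm.positive}]
We use the same $\phi$ and $\sigma$. By Lemma~\ref{lemma.model}(4), the mean of $H^{\mathbf p}_t$ over $M$ is a negative constant $-c$, independent of $\mathbf p$ and $t$. By scaling, $c$ is a constant multiple of $\varepsilon^{n+1}$. The mean-zero Hamiltonian of $\sigma(\mathbf p)$ is $H^{\mathbf p}+c$. So the family has height at most $c$, and $L^+(\sigma(\mathbf p))=c$.

Repeat the preceding proof with $X=M$, $z=x_i$ and $h=c$. It shows that $\sigma$ is injective on $\pi_k$ as a map into $\cP^+_{<c+\varepsilon\hbar_0}(\phi)$. For small $\varepsilon$ we have $c<\eta$ and $Cc<c+\varepsilon\hbar_0$, and the theorem follows.
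\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.open}]
Choose a path $\vartheta_t$ from $\id$ to $\phi^{-1}\psi$ of length less than $\delta$. Note that $\|\psi\|$ and $\|\phi\|$ differ by less than $\delta$. Pointwise right multiplication by $\vartheta$, and then by $\vartheta^{-1}$, gives maps
\[
\cP_{\le\|\phi\|}(\phi)\to\cP_{\le\|\psi\|+2\delta}(\psi)\to\cP_{\le\|\phi\|+4\delta}(\phi).
\]
Their composite is the inclusion. Since $\|\phi\|+4\delta=\lambda\|\phi\|$, the claim follows from Theorem~\ref{thm.main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.monotone}]
Take the family on $\CC^n$ from Construction~\ref{constr.sigma}, before rescaling. Suppose a non-trivial class became null-homotopic through non-positive Hamiltonians with the same time-one map. As usual, a compact family of compactly supported Hamiltonians has support in a common ball. For small $\varepsilon$, we may thus transport the whole null-homotopy into a Darboux chart of a torus.

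Each Hamiltonian in the null-homotopy has maximum $0$ at all times. Its integral over space and time is the Calabi invariant, which depends only on the time-one map. So each has positive length equal to the number $c$ in the proof of Theorem~\ref{thm.positive}. This contradicts the injectivity established there.
\end{proof}

\end{document}
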